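\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\usepackage[margin=1.25in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\lr}{\geq_{\mathrm{lr}}}

\begin{document}

\title{Posterior Probabilities: Short Proofs for Optimism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hart and Rinott (2020) characterized the priors that make one agent
``optimistic'' about another agent's posterior, both for arbitrary signals and
for monotone ones. We give simpler proofs of the two characterizations. In the
first, one explicit binary signal replaces a theorem of the alternative. The
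second is read off from the differences and quotients of consecutive values of
the ratio of the priors.
\end{abstract}

Alice is about to observe a signal, after which she will revise her probability
of an event $\Gamma$. Carroll, who has a prior of his own, tries to forecast her
revised probability. Call him optimistic if, however the signal is generated,
his forecast is higher than Alice's own in the likelihood ratio order. The main
theorem of Hart and Rinott (2020) says that this happens exactly when his prior
lies on the segment from Alice's prior to her prior conditioned on $\Gamma$
(Proposition~\ref{p:opt} below).\footnote{We keep the characters, terminology,
and numbering of that paper. The only earlier proofs of
Propositions~\ref{p:opt} and~\ref{p:mon} that we know of are the ones outlined
there and completed in its Supplementary Material.}

The substance of the theorem is that no other prior will do. Hart and Rinott
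show this by applying Motzkin's Theorem of the Alternative and then determining
the signs of three multipliers. Instead, we write down a signal that exposes any
other prior. Draw two arrows from Alice's prior, one toward its conditional on
$\Gamma$ and one toward Carroll's prior, and give them unit length. Unless they
coincide, their difference makes an acute angle with the first and an obtuse
angle with the second. Use this difference as the state-dependent bias of a coin.
Then ``heads'' is good news about $\Gamma$, and Carroll considers it less likely
than Alice does.

We also reprove their companion theorem on monotone signals
(Proposition~\ref{p:mon}), with all six of its equivalent conditions. An
induction on mixtures, a Cauchy--Binet computation, and an explicit calculation
of posteriors are replaced by one telescoping product and one telescoping sum.
The proofs are self-contained; the references serve only to give credit.

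\section{Dominance}

All sets are finite, and ``increasing'' means nondecreasing. Alice has a prior
$\pi$ on a set of states $\Theta$, and $\Gamma\subset\Theta$ is an event with
$p:=\pi(\Gamma)\in(0,1)$. A \emph{signaling structure} $(S,\sigma)$ assigns to
each state $\theta$ a distribution $\sigma(\cdot|\theta)$ on a set of signals
$S$. Carroll's prior is $\tpi$, and $\pi^{\Gamma}:=\pi(\cdot|\Gamma)$. Together
with $\sigma$, the priors $\pi$, $\tpi$, and $\pi^{\Gamma}$ generate
probabilities $\PP$, $\tP$, and $\PP^{\Gamma}$ on $\Theta\times S$. Alice's
posterior of $\Gamma$, and the likelihood ratio of Carroll to Alice,
are\footnote{Signals with $\PP(s)=0$ are discarded. This is harmless: whenever we
establish dominance they are null for Carroll too, and the signaling structures
that we construct have no such signals.}
\begin{equation}
Q_{\Gamma}(s):=\PP(\Gamma|s)=p\,\frac{\PP^{\Gamma}(s)}{\PP(s)}
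\qquad\text{and}\qquad
L(s):=\frac{\tP(s)}{\PP(s)}.
\label{eq:bayes}
\end{equation}

For a real function $R$ on $S$, write $(R,\PP)$ for its distribution under
$\PP$. \emph{Likelihood ratio dominance}, $(R,\tP)\lr(R,\PP)$, means that
$\tP(R=r)/\PP(R=r)$ increases with $r$. If $R$ has just two values, this says
that the higher one is at least as likely under $\tP$ as under $\PP$. In general
the ratio at $r$ is a weighted average of $L$ over the set $\{R=r\}$, which gives
a familiar rule (cf.\ Shaked and Shanthikumar 2007, Section 1.C):
\begin{equation}
\text{if $L(s)\leq L(s')$ whenever $R(s)<R(s')$, then $(R,\tP)\lr(R,\PP)$.}
\label{eq:pool}
\end{equation}

The starting point of Hart and Rinott is the case where Carroll knows $\Gamma$.
Their proof of it is already immediate, and we claim no improvement here.

\begin{proposition}
\label{p:dom}
$(Q_{\Gamma},\PP^{\Gamma})\lr(Q_{\Gamma},\PP)$ for every signaling structure.
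\end{proposition}

\begin{proof}
For $\tpi=\pi^{\Gamma}$ we have $L=Q_{\Gamma}/p$; apply (\ref{eq:pool}).
\end{proof}

\bigskip

The comparison of means is older, and follows from
$\EE^{\Gamma}[Q_{\Gamma}]=\EE[Q_{\Gamma}^{2}]/p$ and
$\EE[Q_{\Gamma}]=p$.\footnote{See Mailath and Samuelson (2006, Lemma 15.4.2) and
Francetich and Kreps (2014). Sequences of signals are treated in Hart and Rinott
(2022).}

\begin{corollary}
$\EE^{\Gamma}[Q_{\Gamma}]\geq p$.
\end{corollary}

\section{Optimism}

Now let Carroll's prior be arbitrary. The main theorem identifies the following
two properties.

$\bullet$ \emph{$\Gamma$-optimism}: the relation
$(Q_{\Gamma},\tP)\lr(Q_{\Gamma},\PP)$ holds under all signaling structures.

$\bullet$ \emph{$\Gamma$-strengthening} (of $\pi$): there is $a\in[0,1]$ with
$\tpi=a\pi^{\Gamma}+(1-a)\pi$.

\begin{proposition}[Hart and Rinott]
\label{p:opt}
The priors $\tpi$ with which Carroll is $\Gamma$-optimistic are precisely the
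$\Gamma$-strengthenings of $\pi$.
\end{proposition}

\begin{proof}
A $\Gamma$-strengthening has $L=1-a+(a/p)Q_{\Gamma}$ by (\ref{eq:bayes}), so
(\ref{eq:pool}) applies.

For the converse, put $u:=\pi^{\Gamma}-\pi$ and $v:=\tpi-\pi$; we need $v=au$
with $0\leq a\leq1$. Here $u\neq0$ because $p<1$, and we may assume that
$v\neq0$. Let $c$ be the cosine of the angle between $u$ and $v$ in
$\mathbb{R}^{\Theta}$, and define a signaling structure with $S=\{0,1\}$ by
\[
\sigma(1|\theta):=\frac12+\frac{x_{\theta}}{5},
\qquad\text{where}\qquad
x:=\frac{u}{\|u\|}-\frac{v}{\|v\|}
\]
(so $|x_{\theta}|\leq2$ and $0<\sigma(1|\theta)<1$). The coordinates of $u$ sum
to zero, as do those of $v$, and hence
\[
\PP^{\Gamma}(1)-\PP(1)=\frac{u\cdot x}{5}=\frac{\|u\|}{5}(1-c),
\qquad
\tP(1)-\PP(1)=\frac{v\cdot x}{5}=-\frac{\|v\|}{5}(1-c).
\]
If $c<1$, the first equation and (\ref{eq:bayes}) give
$Q_{\Gamma}(1)>p>Q_{\Gamma}(0)$, while the second gives $\tP(1)<\PP(1)$, contrary
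to optimism. Thus $c=1$, that is, $v=au$ with $a>0$. Finally, $a\leq1$ because
$0\leq\tpi(\Gamma^{C})=(1-a)(1-p)$.
\end{proof}

\bigskip

\noindent\textbf{Remarks.} \emph{(a)} The first direction, and the idea of
perturbing a fair coin for the second, are due to Hart and Rinott. They constrain
the perturbation to keep $\PP(1)=1/2$, which leads to a linear system in the
three vectors $\pi,\pi^{\Gamma},\tpi$. Dropping the constraint and measuring from
$\pi$ leaves only two vectors, and two directions can be separated by the
classical device of bisecting the angle between them. A related collinearity
condition, on the state and the ratio of the priors, arises in the study of
persuasion by Alonso and C\^{a}mara (2016).

\emph{(b)} Take their example: $\pi$ is uniform on $\{\alpha,\beta,\gamma\}$,
the event is $\Gamma=\{\beta,\gamma\}$, and Carroll is sure of $\gamma$. Then
$x=(-1,2,-1)/\sqrt6$, so our signal is a noisy answer to the question ``is the
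state $\beta$?'' A ``yes'' encourages Alice, and Carroll knows that the true
answer is ``no.''

\emph{(c)} The proof uses a single signaling structure, which depends on $\tpi$.
This dependence is unavoidable when $\pi$ has full support and $|\Theta|\geq3$.
Indeed, at $\tpi=(\pi+\pi^{\Gamma})/2$ the ratio $L$ is strictly increasing in
$Q_{\Gamma}$. For any fixed finite list of signaling structures, dominance
therefore persists at all nearby priors, and some of these lie off the segment
from $\pi$ to $\pi^{\Gamma}$.

\subsection{Monotonic Optimism}

Let the states be ordered, say $\Theta=\{1,\dots,n\}$, and let $\pi$ have full
support.\footnote{Hart and Rinott's proof makes the same assumption. States that
are null for both priors can be deleted (a monotone signaling structure extends
to each of them by copying the nearest remaining state, with ties broken
downward). Some restriction is needed: for $\pi=(1/2,1/2,0)$ and $\tpi=(0,0,1)$,
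condition (c) below holds in cross-multiplied form, but (a) fails.} The nonempty
\emph{upper sets} are $\Gamma_{k}:=\{k,\dots,n\}$ for $k=1,\dots,n$, and we
abbreviate $Q_{\Gamma_{k}}$ to $Q_{k}$. A signaling structure with
$S\subset\mathbb{R}$ has the \emph{monotone likelihood ratio property (MLRP)} if
\begin{equation}
\sigma(s'|\theta')\,\sigma(s|\theta)\geq\sigma(s|\theta')\,\sigma(s'|\theta)
\qquad\text{whenever $\theta<\theta'$ and $s<s'$.}
\label{eq:mlrp}
\end{equation}
The two properties now take the following form.

$\bullet$ \emph{Monotonic optimism}: the relation $(Q_{k},\tP)\lr(Q_{k},\PP)$
holds for all $k$ under all MLRP signaling structures.

$\bullet$ \emph{Monotonic strengthening}: one can pass from $\pi$ to $\tpi$ in
finitely many steps, each a $\Gamma_{k}$-strengthening of the current prior for
some $k$.

\begin{proposition}[Hart and Rinott]
\label{p:mon}
Each of the following conditions implies all the others:

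(a) $\tpi$ is a monotonic strengthening of $\pi$;

(b) $\tpi$ is a convex combination of $\pi^{\Gamma_{1}},\dots,\pi^{\Gamma_{n}}$;

(c) $\tpi\lr\pi$, that is, $h:=\tpi/\pi$ is increasing on $\Theta$;

(d) under MLRP, always $\tP\lr\PP$ on $S$, that is, $L$ is increasing;

(e) under MLRP, always $(R,\tP)\lr(R,\PP)$ for increasing $R:S\to\mathbb{R}$;

(f) Carroll is monotonic-optimistic.
\end{proposition}

\begin{proof}
Set $h(0):=0$ and $d_{k}:=h(k)-h(k-1)$, so that (c) says that all $d_{k}\geq0$.
Whatever the signs of the $d_{k}$, we have
$h=\sum_{k}d_{k}\mathbf{1}_{\Gamma_{k}}$. Hence
$\tpi=\sum_{k}d_{k}\pi(\Gamma_{k})\pi^{\Gamma_{k}}$ and, by (\ref{eq:bayes}),
\begin{equation}
L(s)=\sum_{k=1}^{n}d_{k}\,Q_{k}(s).
\label{eq:key}
\end{equation}

\emph{(b) is equivalent to (c).} Each $\pi^{\Gamma_{k}}/\pi$ is increasing, so
(b) implies (c). Under (c), the coefficients $d_{k}\pi(\Gamma_{k})$ above are
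nonnegative, and they sum to $\tpi(\Theta)=1$.

\emph{(a) is equivalent to (c).} The $\Gamma_{k}$-strengthenings of a prior
$\rho$ are the normalizations of
$t\rho+(1-t)\rho(\Gamma_{k})\rho^{\Gamma_{k}}$ for $t\in[0,1]$. In other words, a
step multiplies the probabilities of the states below $k$ by $t$ and then
normalizes. Products of nonnegative increasing functions are increasing, so (a)
implies (c). Under (c), take one step for each $k=2,\dots,n$, with
$t_{k}:=h(k-1)/h(k)$ (and $0/0:=0$). Up to normalization, $\pi(\theta)$ gets
multiplied by
\[
t_{\theta+1}\cdots t_{n}=h(\theta)/h(n),
\]
so the outcome is $\tpi$. (The state $n$ keeps positive probability throughout,
so every step is defined.)

\emph{(c) implies (d), (d) implies (e), and (e) implies (f).} Multiply
(\ref{eq:mlrp}) by $\pi(\theta)\pi(\theta')/(\PP(s)\PP(s'))$ and sum over
$\theta<k\leq\theta'$. This gives
$Q_{k}(s')(1-Q_{k}(s))\geq Q_{k}(s)(1-Q_{k}(s'))$, so every $Q_{k}$ is
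increasing. The three implications now follow, in order, from (\ref{eq:key}),
from (\ref{eq:pool}), and by taking $R=Q_{k}$.

\emph{(f) implies (c).} Let the signal be $2\theta$ plus the number of heads in
three fair coin tosses. The right-hand side of (\ref{eq:mlrp}) vanishes unless
$2\theta'\leq s<s'\leq2\theta+3$. This forces $\theta'=\theta+1$, $s=2\theta'$,
and $s'=s+1$, where (\ref{eq:mlrp}) reads $9/64\geq1/64$. So MLRP holds.

Fix $k\geq2$. The signals $2k$ and $2k+1$ come only from the states $k-1$ and
$k$, and they multiply the odds of $k$ against $k-1$ by $1/3$ and by $3$,
respectively. Thus $0<Q_{k}(2k)<Q_{k}(2k+1)<1$, whereas $Q_{k}$ is $0$ or $1$ at
every other signal. Therefore (f) gives $L(2k)\leq L(2k+1)$. At both signals
$Q_{j}=1$ for $j<k$ and $Q_{j}=0$ for $j>k$, and so, by (\ref{eq:key}),
\[
0\leq L(2k+1)-L(2k)=d_{k}\,[\,Q_{k}(2k+1)-Q_{k}(2k)\,].
\]
Hence $d_{k}\geq0$; and $d_{1}=h(1)\geq0$ in any case.
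\end{proof}

\bigskip

\noindent\textbf{Remarks.} \emph{(a)} The expansion of $h$ in indicators and the
summation showing that $Q_{k}$ increases are standard, and Hart and Rinott use
both.\footnote{For mixture representations of the likelihood ratio order see also
Jauch et al.\ (2021), and for the monotonicity of posteriors see Milgrom (1981).}
One saving comes from combining them in (\ref{eq:key}). That identity replaces
the composition formula of Karlin (1968) in the passage from (c) to (d), and it
also settles the converse. The other saving comes from treating a strengthening
as a multiplication, which removes their induction from (b) to (a).

\emph{(b)} Hart and Rinott obtain (c) from (f) with a separate four-signal
structure for each pair of adjacent states.\footnote{Kartik, Lee, and Suen (2021)
likewise pool two adjacent states, to show that likelihood ratio ordering of the
priors is needed for a bound on expected posterior means.} The three coins merge
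these tests into one. Thus, in contrast to $\Gamma$-optimism, monotonic optimism
can be checked on a single signaling structure that depends on neither prior.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.8em}\setlength{\itemindent}{-1.8em}%
\setlength{\itemsep}{0pt}}

\item Alonso, R. and O. C\^{a}mara (2016), ``Bayesian Persuasion with
Heterogeneous Priors,'' \emph{Journal of Economic Theory} 165, 672--706.

\item Francetich, A. and D. Kreps (2014), ``Bayesian Inference Does Not Lead You
Astray\ldots\ On Average,'' \emph{Economics Letters} 125, 444--446.

\item Hart, S. and Y. Rinott (2020), ``Posterior Probabilities: Dominance and
Optimism,'' \emph{Economics Letters} 194, 109352; with Supplementary Material,
arXiv:2209.11601.

\item Hart, S. and Y. Rinott (2022), ``Posterior Probabilities: Nonmonotonicity,
Asymptotic Rates, Log-Concavity, and Tur\'{a}n's Inequality,'' arXiv:2209.11728.

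\item Jauch, M., A. F. Barrientos, V. Pe\~{n}a, and D. S. Matteson (2021),
``Mixture Representations and Bayesian Nonparametric Inference for Likelihood
Ratio Ordered Distributions,'' arXiv:2110.04852.

\item Karlin, S. (1968), \emph{Total Positivity}, Stanford University Press.

\item Kartik, N., F. X. Lee, and W. Suen (2021), ``Information Validates the
Prior: A Theorem on Bayesian Updating and Applications,'' \emph{American Economic
Review: Insights} 3, 165--182.

\item Mailath, G. J. and L. Samuelson (2006), \emph{Repeated Games and
Reputations}, Oxford University Press.

\item Milgrom, P. R. (1981), ``Good News and Bad News: Representation Theorems
and Applications,'' \emph{Bell Journal of Economics} 12, 380--391.

\item Shaked, M. and J. G. Shanthikumar (2007), \emph{Stochastic Orders},
Springer.

\end{list}

\end{document}
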